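# Sharp Rates for Robust Persistence Diagrams beyond Convex Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robust persistence diagram summarizes the superlevel sets of a kernel density estimator fitted with a robust loss $\rho$ in a reproducing kernel Hilbert space. Existing convergence rates require $\rho$ to be convex. We study the minimax risk in bottleneck distance without this assumption. For a class containing the Charbonnier, Cauchy, Geman–McClure and Welsch losses, the worst-case behaviour is decided by the sign of $\rho''$ at half the diameter of the feature set. The rate is $n^{-1/2}$ if this number is positive and, under a nondegeneracy condition, $n^{-1/6}$ if it is zero. If it is negative, no estimator is uniformly consistent. For bounded densities and small bandwidth $\sigma$, we obtain the minimax rate $\sqrt{\log(1/\sigma)/(n\sigma^d)}$ for all convex robust losses and for non-convex ones such as the Cauchy loss. None of the results needs an entropy or differentiability condition on the kernel.

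## 1 Introduction

Given a sample $X_1,\dots,X_n$ from a distribution $P$ on $\mathbb R^d$, one can describe the shape of $P$ by the persistence diagram of a density estimate [1]. To limit the effect of outliers, Vishwanath, Fukumizu, Kuriki and Sriperumbudur [2] proposed using the robust kernel density estimator (KDE) of Kim and Scott [3]. Other robust constructions modify distance functions and have different targets [4, 5].

The main statistical theorem of [2, Section 4.2] bounds the bottleneck distance between the sample and population diagrams. It assumes a fixed bandwidth, a convex loss with nonincreasing second derivative, and a kernel whose $m$-th entropy number is $O(m^{-1/(2p)})$. The rate is $n^{-1/2}$, $n^{-1/2}\log n$ or $n^{-1/(4p)}$, according as $p<\frac12$, $p=\frac12$ or $\frac12<p<1$. The constant is proportional to $1/\rho''(2\sigma^{-d/2})$, so for the Huber loss the bound is vacuous at small bandwidths. No lower bound is given, and non-convex losses are left as an open direction.

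For convex losses, the entropy condition can be removed by later work. Schötz [6, 7] proves variance inequalities and dimension-free parametric rates in Hadamard spaces for convex losses with concave derivative. Minsker and Strawn [8] treat the geometric median. Non-convex location estimators can be inconsistent [9], and the positive results we know of restrict the distribution (e.g., [10, 11]). For vanishing bandwidth, Vandermeulen and Scott [12] prove $L_1$ consistency of the robust KDE. Sharp uniform rates are known for the ordinary KDE [13], as are minimax rates for diagrams of Hölder functions [14, 15].

**Contributions.** 1) We prove a growth inequality for non-convex losses that holds for every distribution (Proposition B.1). It gives uniqueness of the robust KDE and an explicit confidence band of order $n^{-1/2}$ (Theorem 4.2). 2) We prove lower bounds in bottleneck distance. They locate the exact point where this behaviour stops, both for the losses of [2] and for the standard smooth non-convex losses (Theorems 4.3 and 4.4). 3) For diffuse distributions we determine the minimax risk jointly in $n$ and $\sigma$, including the logarithmic factor. We also determine, up to a constant factor, how diffuse the distribution must be (Theorem 4.6).

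**Definitions and Notations.** The kernel $K_\sigma(x,y)=\sigma^{-d}\psi(|x-y|/\sigma)$ is positive definite. Here $\psi$ is continuous and nonincreasing, $\psi(0)=1$, and $\psi(|\cdot|)$ is a probability density. The RKHS is $\mathcal H$, with norm $\|\cdot\|$ and feature map $\Phi(x)=K_\sigma(\cdot,x)$. Put
$$\nu=\sigma^{-d/2}=\|\Phi(x)\|,\qquad D=\sqrt2\,\nu .$$
The closed convex hull $\mathcal C$ of the features has diameter $D$ and contains $0$. The mean embedding $\mu_P=\int\Phi\,dP$ is the population KDE. For $0<\theta\le1$, let
$$\mathcal P_\theta=\{P:\ \|\mu_P\|_\infty\le\theta\nu^2\}.$$
Thus $\mathcal P_1$ contains every Borel probability measure, and a density bounded by $B\le\sigma^{-d}$ lies in $\mathcal P_{B\sigma^d}$. The empirical measure is $P_n$, and $Pu=\int u\,dP$.

## 2 Persistent Homology: Preliminaries

Let $g\ge0$ be continuous and vanish at infinity. We write $\mathrm{Dgm}(g)$ for the persistence diagram of the filtration $\{g\ge r\}_{r>0}$, with coefficients in a field. A class is recorded as (death level, birth level), and a class that survives at all positive levels dies at $0$. The inclusion between two distinct positive levels factors through a finite polyhedron, so the diagram is well defined [16]. The bottleneck distance $W_\infty$ is maximized over homological degrees. We abbreviate $W_\infty(\mathrm{Dgm}(g),\mathrm{Dgm}(h))$ to $W(g,h)$.

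**Proposition 2.1.** *For such $g$ and $h$, $\ \frac12|\max g-\max h|\le W(g,h)\le\|g-h\|_\infty$.*

The upper bound is the stability theorem [16, 17]. For the lower bound, suppose $\max g>\max h$. The point $(0,\max g)$ is matched either to the diagonal or to a point born at a level at most $\max h$.

## 3 Robust Persistence Diagrams

We consider losses
$$\rho(z)=\int_0^z u\,\varphi(u)\,du,$$
where $\varphi\ge0$ is nonincreasing, Lipschitz and piecewise $C^1$ on $(0,\infty)$, with $\varphi(0)>0$. At break points, derivatives are taken from the right. This covers the losses satisfying $(\mathcal A1)$–$(\mathcal A4)$ of [2], and also redescending losses. Where $\varphi>0$, define
$$\eta(z)=-\frac{z\varphi'(z)}{\varphi(z)}=1-\frac{\rho''(z)}{\varphi(z)}\ \ge0 .$$
A convex loss has $\eta\le1$.

The risk and its gradient are
$$J_P(g)=\int\rho(\|\Phi(x)-g\|)\,dP(x),\qquad \nabla J_P(g)=\int w_g(x)\,(g-\Phi(x))\,dP(x),$$
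where $w_g(x)=\varphi(\|\Phi(x)-g\|)$.

The risk is weakly sequentially lower semicontinuous by Fatou's lemma, and projection onto $\mathcal C$ does not increase it. Hence it has a global minimizer in $\mathcal C$. At a minimizer $Pw_g>0$. Otherwise $J_P(g)=\sup\rho$, and $\Phi(x)$ does strictly better for $x\in\operatorname{supp}P$. Every minimizer therefore satisfies the fixed-point equation of [3],
$$g=T_Pg:=\frac{\int w_g\,\Phi\,dP}{Pw_g}. \tag{3.1}$$
In particular it is a mean embedding, so minimizing over $\mathcal H$ agrees with the definition in [2].

Let $f_{\rho,\sigma}$ and $f^n_{\rho,\sigma}$ be minimizers of $J_P$ and $J_{P_n}$. In case of ties, fix any rule for choosing one (measurable in the sample); all results hold for every rule. We study
$$\mathcal E_n=W(f^n_{\rho,\sigma},f_{\rho,\sigma}),\qquad 
\mathfrak R_n(\theta)=\inf_{\widehat{\mathbf D}}\ \sup_{P\in\mathcal P_\theta}\mathbb E\,W_\infty\big(\widehat{\mathbf D},\mathrm{Dgm}(f_{\rho,\sigma})\big),$$
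where the infimum is over all diagram-valued estimators based on $n$ i.i.d. observations.

## 4 Theoretical Analysis of Robust Persistence Diagrams

Section 4.1 treats arbitrary distributions, and Section 4.2 treats diffuse ones. The proofs are in Appendix A. Every lower bound uses only smooth densities that are finite sums of radially nonincreasing bumps with disjoint compact supports. The lower bounds therefore also apply to the class of tame densities in [2].

### 4.1 Rates over all distributions

The following quantity replaces convexity.

**Definition 4.1.** Suppose $\varphi(D)>0$. For $t\in(0,D)$, and for $s,r>0$ with $s+r\le D$, put
$$\bar\eta(t)=\sup_{t\le z<D}\frac{t^2}{z^2}\,\eta(z),\qquad \lambda(s,r)=1-\frac{r\,\bar\eta(s)+s\,\bar\eta(r)}{s+r}.$$
The *margin* of the loss is $\lambda=\inf_{s,r}\lambda(s,r)$.

Write $\varepsilon_n(\alpha)=\big(1+\sqrt{2\log(1/\alpha)}\big)/\sqrt n$ for $\alpha\in(0,1)$. The next result is proved in Appendix A.1.

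**Theorem 4.2.** *Suppose $\lambda>0$. For every $P$, the risk $J_P$ has exactly one stationary point in $\mathcal C$. Moreover, for all $n$ and $\alpha$,*
$$P^{\otimes n}\Big\{\mathcal E_n>\frac{20\,\nu^2}{\lambda}\,\varepsilon_n(\alpha)\Big\}\le\alpha,\qquad \mathbb E\,\mathcal E_n\le\frac{20\,\nu^2}{\lambda\sqrt n}.$$

The lower bounds, proved in Appendix A.2, are stated in terms of
$$G(t)=\frac{\rho'(tD)}{\rho'((1-t)D)},\qquad 0<t<1 .$$

**Theorem 4.3.**

*(i) If $\varphi(D)>0$ and $G$ is strictly increasing, then*
$$\mathfrak R_n(1)\ge\frac{\nu^2}{16}\,\sup\big\{u\in[0,\tfrac12):\ \log G(\tfrac12+u)\le n^{-1/2}\big\}.$$

*(ii) If $\varphi$ vanishes at a point of $(0,D)$, or if $G$ is not injective, then $\inf_n\mathfrak R_n(1)>0$.*

For two large classes of losses, these two theorems give the same threshold. This is proved in Appendix A.3.

**Theorem 4.4.** *(a) Suppose $\varphi(D)>0$ and $u\mapsto\eta(\sqrt u)$ is concave and nondecreasing on $(0,D^2)$. Then $\lambda=\rho''(D/2)/\varphi(D/2)$, and the following hold.*

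1. *If $\rho''(D/2)>0$, then*
$$\frac{\nu^2}{64\lambda}\le\liminf_n\sqrt n\,\mathfrak R_n(1)\le\sup_n\sqrt n\,\mathfrak R_n(1)\le\frac{20\nu^2}{\lambda}.$$
2. *If $\rho''(D/2)=0$, $\eta$ is $C^2$ near $D/2$, and $\eta'(D/2)>0$, then $\mathfrak R_n(1)\asymp n^{-1/6}$.*
3. *If $\rho''(D/2)<0$, then $\inf_n\mathfrak R_n(1)>0$.*

*(b) Suppose $\rho$ is convex and $\rho''$ is nonincreasing. If $\rho''(z)>0$ for some $z>D/2$, then $\lambda>0$ and $\mathfrak R_n(1)\asymp n^{-1/2}$. If $\rho''(z)=0$ for some $z<D/2$, then $\inf_n\mathfrak R_n(1)>0$.*

*Each of the rates is attained by $\mathrm{Dgm}(f^n_{\rho,\sigma})$.*

**Remark 4.5.** (i) The theorem of [2] needs $\rho''(2\nu)>0$. Part (b) replaces $2\nu$ by any number above $\nu/\sqrt2$, and shows that no number below $\nu/\sqrt2$ will do. The smoothness of the kernel has no effect on the rate.

(ii) In part (a), the loss may be concave on all of $(D/2+\epsilon,D)$ while $\lambda>0$. In that case $J_P$ need not be convex on $\mathcal C$, yet every fixed point of the reweighting map (3.1) is the global minimizer.

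(iii) The rate $n^{-1/6}$ comes from a quartic minimum of the risk, as it does for smeary Fréchet means [18].

### 4.2 Diffuse distributions and vanishing bandwidth

The hardest distributions in Section 4.1 have two clusters, each much narrower than the bandwidth. A bounded density does not look like this when $\sigma$ is small. Suppose $\varphi(D)>0$, and let
$$\gamma\ \ge\sup_{\nu/2\le z<D}\eta(z),\qquad R=\frac{\rho(\nu)}{\nu\rho'(\nu)}\ \ge\frac12 .$$
For a convex loss, $R\le1$ and we may take $\gamma=1$. The following result, proved in Appendix A.4, shows that the product $\theta R$ decides whether the diagram can be estimated.

**Theorem 4.6.** *There are constants $c,C>0$, depending only on $\gamma$, $d$ and $\psi$, such that the following hold for all $\sigma>0$ and $\theta\in(0,1]$.*

*(i) Suppose $\theta R\le c$. For every $P\in\mathcal P_\theta$, the minimizer is unique and $\|f_{\rho,\sigma}-\mu_P\|_\infty\le C\nu^2\theta^2$. If $n\theta\ge C\log\frac1{\theta\alpha}$, then with probability at least $1-\alpha$,*
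$$\mathcal E_n\le C\nu^2\sqrt{\frac{\theta}{n}\log\frac1{\theta\alpha}}.$$
*For every $n$, with implied constants depending only on $\gamma,d,\psi$,*
$$\mathfrak R_n(\theta)\asymp\nu^2\min\Big\{\theta,\ \sqrt{\frac{\theta\log(1/\theta)}{n}}\Big\}.$$
*The lower bound already holds for densities bounded by $\theta\nu^2$. The rate is attained by $\mathrm{Dgm}(f^n_{\rho,\sigma})$ once $n\theta\ge C\log(1/\theta)$.*

*(ii) If $\theta R>8^{1+\gamma}$, then $\mathfrak R_n(\theta)\ge\nu^2/64$ for every $n$.*

*(iii) If $\rho$ is convex and $\theta_0<\frac12$, the conclusions of (i) hold for all $\theta\le\theta_0$, with constants depending only on $\theta_0,d,\psi$. The number $\frac12$ cannot be increased.*

**Remark 4.7.** (i) Consider densities bounded by $B$, with $B\sigma^dR\le c$ and $nB\sigma^d\ge C\log(1/(B\sigma^d))$. The minimax risk is then of order
$$\sqrt{\frac{B\log(1/(B\sigma^d))}{n\sigma^d}}.$$
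This is the uniform rate of the ordinary KDE [13]. For the Charbonnier loss and $\sigma\le1$, the bound of [2] is at best of order $\sigma^{-2d}n^{-1/2}$.

(ii) Suppose also that the density $f$ is $s$-Hölder with $s\le1$, and that the kernel has a finite first moment. Then $\|f_{\rho,\sigma}-f\|_\infty=O(\sigma^d+\sigma^s)$. For every convex loss and for the Cauchy loss, the choice $\sigma=(\log n/n)^{1/(2s+d)}$ gives
$$W(f^n_{\rho,\sigma},f)=O_p\big((\log n/n)^{s/(2s+d)}\big).$$
This is the rate found in [15] for Hölder-type densities. The corresponding statement in [2] assumes strict convexity and gives no rate.

## 5 Examples

The fourth column gives the range of $\nu^2=\sigma^{-d}$ in which $\mathfrak R_n(1)\asymp n^{-1/2}$.

| Loss | $\rho(z)$ | $\eta(z)$ | Range | $\gamma$ | $R$ |
|---|---|---|---|---|---|
| Charbonnier | $\sqrt{1+z^2}-1$ | $\frac{z^2}{1+z^2}$ | all $\nu$ | $1$ | $\le1$ |
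| Huber | $\int_0^z\min(u,1)\,du$ | $\mathbb 1\{z\ge1\}$ | $\nu^2<2$ | $1$ | $\le1$ |
| Cauchy | $\log(1+z^2)$ | $\frac{2z^2}{1+z^2}$ | $\nu^2<2$ | $2$ | $\frac{1+\nu^2}{2\nu^2}\log(1+\nu^2)$ |
| Geman–McClure | $\frac{z^2}{1+z^2}$ | $\frac{4z^2}{1+z^2}$ | $\nu^2<\frac23$ | $4$ | $\frac{1+\nu^2}2$ |
| Welsch | $1-e^{-z^2/2}$ | $z^2$ | $\nu^2<2$ | $2\nu^2$ | $\frac{e^{\nu^2/2}-1}{\nu^2}$ |

Above each threshold, no estimator is uniformly consistent. At the threshold, the rate is $n^{-1/6}$ for the last three losses.

**Charbonnier loss.** Here $\lambda=(1+\nu^2/2)^{-1}$, and (A.2) below gives $(\log G)'\le22\lambda$ on $[\frac14,\frac34]$. Theorems 4.2 and 4.3(i), with the trivial bound $\mathcal E_n\le\nu^2$, yield
$$\mathfrak R_n(1)\asymp\nu^2\min\{1,\ (1+\nu^2)/\sqrt n\}$$
for all $n$ and $\sigma$, with absolute constants. So the factor $\sigma^{-2d}$ is unavoidable over all distributions, although it drops to $\sigma^{-d/2}\sqrt{\log(1/\sigma)}$ for bounded densities.

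**Hampel loss.** This is the loss used in the experiments of [2]. If its tuning constants are fixed and its rejection point is below $D$, then Theorem 4.3(ii) rules out any distribution-free rate.

## 6 Conclusion & Discussion

Convexity of the loss is neither necessary nor sufficient for a uniform parametric rate. For the standard smooth losses, what matters is the curvature at $D/2$. For diffuse distributions, what matters is the size of $\theta R$.

Three questions remain open. Outside the two classes of Theorem 4.4, for instance for Tukey's biweight, the conditions in Theorems 4.2 and 4.3 need not be complementary. For non-convex losses, Theorem 4.6 locates the transition in $\theta R$ only up to a factor depending on $\gamma$, and for the Welsch loss this factor grows as $\sigma\to0$. Finally, we have not treated tuning constants chosen from the data.

## A Proofs for Section 4

Replace $K_\sigma$ by $k=K_\sigma/\nu^2$ and $\rho$ by $\rho(\nu\,\cdot)$. This divides all minimizers and bottleneck distances by $\nu^2$, and leaves $\lambda,\gamma,R,G$ and $\mathcal P_\theta$ unchanged. In both appendices we therefore take $\nu=1$ and $D=\sqrt2$. For $u\in\mathcal H$ and $g\in\mathcal C$ we then have
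$$\|u\|_\infty\le\|u\|,\qquad |\langle u,g\rangle|\le\|u\|_\infty .$$
Write $f=f_{\rho,\sigma}$, $f_n=f^n_{\rho,\sigma}$, $F(u)=\rho(\sqrt u)$ and $M=\max_{[0,D]}\rho'$.

The lower bounds are proved on the space $\mathbb X_N=\mathbb R^d\times\{1,\dots,N\}$ of $N$ *sheets*. The kernel is $k$ within a sheet and $0$ between sheets. Sections 2 and 3 apply to $\mathbb X_N$ without change, and Lemma B.3 transfers the bounds to $\mathbb R^d$.

### A.1 Proof of Theorem 4.2

Uniqueness follows from Proposition B.1 with $b=0$.

The gradient $\nabla J_{P_n}(f)$ is an average of $n$ independent centred vectors of norm at most $M$. Hence $V_n=\|\nabla J_{P_n}(f)\|/M$ satisfies $\mathbb EV_n\le n^{-1/2}$. Changing one observation changes $V_n$ by at most $2/n$. By McDiarmid's inequality, $V_n\le\varepsilon_n(\alpha)$ with probability at least $1-\alpha$.

Apply Proposition B.1 to the measure $P_n$, with $g=f_n$ and $h=f$. For any $b$ admissible there, $\delta=\|f_n-f\|$ satisfies
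$$\lambda\delta+\frac{b\delta^3}{12}\le\frac{6MV_n}{\varphi(D)}\le\frac{6\sqrt2}{c_0}V_n\le20V_n. \tag{A.1}$$
Since $\mathcal E_n\le\delta$, both bounds follow on taking $b=0$. ∎

### A.2 Proof of Theorem 4.3

**Part (i).** On $\mathbb X_2$, put mass $p\in(0,1)$ at $(0,1)$ and mass $1-p$ at $(0,2)$. By (3.1), a minimizer has the form $t\Phi(0,1)+(1-t)\Phi(0,2)$ with $G(t)=p/(1-p)$. Its maximum is $\max(t,1-t)$.

Fix $u$ with $\log G(\frac12+u)\le n^{-1/2}$. Compare $p_0=\frac12$, for which $t=\frac12$, with the value $p_1$ for which $t=\frac12+u$. We have $0\le p_1-\frac12\le1/(4\sqrt n)$. The $\chi^2$ divergence between the $n$-fold products is thus at most $e^{1/4}-1$, and their total variation distance is at most $\frac12$. The diagrams are at distance at least $u/2$ by Proposition 2.1. Lemma B.3 gives $\mathfrak R_n(1)\ge u/16$.

**Part (ii).** The previous family does not suffice, because the weights $t$ and $1-t$ give the same diagram. We break this symmetry by splitting one atom. For $p\in[0,1]$ and small $y\ne0$, let
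$$P_{p,y}=p\,\delta_{(0,1)}+\tfrac{1-p}2\big(\delta_{(y,2)}+\delta_{(-y,2)}\big).$$
Let $g_{p,y}$ be the minimizers supplied by Lemma B.3. Suppose, for a contradiction, that $\inf_n\mathfrak R_n(1)=0$. The lemma gives $W(g_{p,y},g_{p',y})\le8\mathfrak R_n(1)$ whenever $|p-p'|\le1/(2n)$. Hence
$$p\mapsto\mathrm{Dgm}(g_{p,y})\ \text{ is uniformly continuous, with a modulus independent of }y. \tag{$*$}$$

*Step 1: the two halves of the split atom have equal weight.* Write $g=g_{p,y}=t\Phi_1+q_+\Phi_++q_-\Phi_-$, where $\Phi_1,\Phi_\pm$ are the features of the three atoms. Let $z_1,z_\pm$ be their distances to $g$, and let $Z=P_{p,y}w_g$.

Comparison with the feature of the heaviest atom gives $J_{P_{p,y}}(g)\le\frac23\rho(D)$. Define $z^*$ by $\rho(z^*)=\frac56\rho(D)$. Markov's inequality yields $Z\ge\varphi(z^*)/5>0$, uniformly in $p$ and $y$.

The reflection exchanging $\Phi_+$ and $\Phi_-$ fixes $\Phi_1$. It shows that $|z_+-z_-|\le|q_+-q_-|\,\|\Phi_+-\Phi_-\|$. By (3.1), $q_\pm=(1-p)\varphi(z_\pm)/(2Z)$, and so
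$$|q_+-q_-|\le\frac{\mathrm{Lip}(\varphi)}{2Z}\,\|\Phi_+-\Phi_-\|\,|q_+-q_-| .$$
For small $y$ this forces $q_+=q_-$. Thus
$$g_{p,y}=t\Phi_1+(1-t)m_y,\qquad m_y=\tfrac12(\Phi_++\Phi_-),\qquad t=t(p,y).$$

*Step 2: $t(\cdot,y)$ takes every value in $[0,1]$.* Let $c_y=\max m_y$. Then $c_y<1$, because $k(x,x')=1$ only when $x=x'$. (Otherwise $k(x,\cdot)$ would be periodic.) For small $y$, the sets $\{\Phi_1>0\}$ and $\{m_y>0\}$ are connected. The degree-zero points with death level $0$ in the diagram of $t\Phi_1+(1-t)m_y$ therefore have birth levels $t$ and $(1-t)c_y$. The sum of these levels determines $t$.

So $t\mapsto\mathrm{Dgm}(t\Phi_1+(1-t)m_y)$ is a continuous injection on $[0,1]$, and its inverse is continuous. By $(*)$, $t(\cdot,y)$ is continuous. The claim follows since $t(0,y)=0$ and $t(1,y)=1$.

*Step 3: the contradiction.* As $y\to0$, we have $z_1\to(1-t)D$ and $z_\pm\to tD$, uniformly in $t$.

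Suppose first that $\varphi(z_0)=0$ with $z_0<D$. By Step 2 we can choose $p$ so that $t(p,y)$ equals a fixed $t\in(0,1-z_0/D)$. For small $y$, (3.1) gives $t=p\varphi(z_1)/Z=0$, which is false.

Otherwise $\varphi>0$ on $(0,D)$, and $G(t_1)=G(t_2)$ for some $t_1\ne t_2$. If $t_1+t_2=1$, then $G(t_1)=1=G(\frac12)$, and we replace $t_2$ by $\frac12$. Thus we may assume $|t_1-\frac12|\ne|t_2-\frac12|$. Choose $p_i=p_i(y)$ with $t(p_i,y)=t_i$. By (3.1),
$$\frac{p_i}{1-p_i}=\frac{t_i\,\varphi(z_+)}{(1-t_i)\,\varphi(z_1)}\longrightarrow G(t_i)\qquad(y\to0).$$
Hence $p_1-p_2\to0$, and $(*)$ gives $W(g_{p_1,y},g_{p_2,y})\to0$. But $\max g_{p_i,y}\to\frac12+|t_i-\frac12|$, which contradicts Proposition 2.1. ∎

### A.3 Proof of Theorem 4.4

In both parts $\varphi(D)>0$. Away from break points,
$$(\log G)'(t)=\frac{1-\eta(tD)}{t}+\frac{1-\eta((1-t)D)}{1-t}\ \ge\ \frac{\lambda(tD,(1-t)D)}{t(1-t)}. \tag{A.2}$$
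Also $G(0+)=0$, $G(\frac12)=1$ and $G(1-)=\infty$.

**Part (a).** Concavity and nonnegativity imply that $\eta(z)/z^2$ is nonincreasing, so $\bar\eta=\eta$. Let $b\ge0$ be a supergradient of $u\mapsto\eta(\sqrt u)$ at $D^2/4$. Since $(rs^2+sr^2)/(s+r)=sr$, Jensen's inequality gives
$$\lambda(s,r)\ge1-\eta(\sqrt{sr})\ge1-\eta(D/2)+b\Big(\frac{D^2}4-sr\Big)\ge1-\eta(D/2)+\frac{b(s-r)^2}4 .$$
Equality holds at $s=r=D/2$. Therefore $\lambda=1-\eta(D/2)=\rho''(D/2)/\varphi(D/2)$, and $(\log G)'(\frac12)=4\lambda$.

If $\lambda>0$, then $G$ is strictly increasing by (A.2). Theorems 4.2 and 4.3(i) give case 1.

In case 2 we have $b>0$, so (A.1) and Jensen's inequality give $\mathbb E\mathcal E_n\le(240/(b\sqrt n))^{1/3}$. Again $G$ is strictly increasing. Near $u=0$, the function $(\log G)'(\frac12+u)$ is even, is $C^2$, and vanishes at $0$. Hence $\log G(\frac12+u)=O(u^3)$, and Theorem 4.3(i) gives the matching lower bound.

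If $\lambda<0$, then $G$ decreases near $\frac12$. In view of its limits at $0$ and $1$, it is not injective, and Theorem 4.3(ii) applies.

**Part (b).** Suppose $\rho''(z)>0$ with $z>D/2$. We have $\bar\eta\le1$ everywhere, and for $s\le D/2$,
$$\bar\eta(s)\le\max\Big\{1-\frac{\rho''(z)}{\varphi(0)},\ \frac{D^2}{4z^2}\Big\}=:1-\epsilon<1 .$$
If $s\le r$ and $s+r\le D$, then $s\le D/2$ and $r/(s+r)\ge\frac12$. Hence $\lambda\ge\epsilon/2$, and Theorem 4.2 gives the upper bound. By (A.2), $0<(\log G)'\le1/(t(1-t))$, and Theorem 4.3(i) gives the lower bound.

If $\rho''(z)=0$ with $z<D/2$, then $\rho'$ is constant on $[z,D]$. So $G=1$ near $\frac12$, and Theorem 4.3(ii) applies. ∎

### A.4 Proof of Theorem 4.6

Rescale $\rho$ so that $\varphi(1)=1$. Then $F(1)=R$. We use the notation $\Gamma=2^\gamma$, $\mathcal B$ and $c_\gamma$ of Lemma B.2, and take $c=c_\gamma/2$.

**Part (i), upper bounds.** Lemma B.2 gives uniqueness and $\|f\|_\infty\le\Gamma^2\theta$. Since $T_P0=\mu_P$, it also gives $\|f-\mu_P\|_\infty\le C\theta^2$.

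We use the following consequence of [19, Proposition 2.1] and [20]. Let $\mathcal F$ be a pointwise measurable class of $[0,1]$-valued functions. Suppose its $L_2(Q)$ covering numbers are at most $(A/\epsilon)^v$ for all probability measures $Q$ and all $\epsilon\in(0,1)$, and that $\sup_{u\in\mathcal F}Pu^2\le\theta\le\frac12$. Put $\ell=\log\frac1{\theta\alpha}$. Then, with probability at least $1-\alpha/2$,
$$\Delta:=\sup_{u\in\mathcal F}|(P_n-P)u|\le C_{A,v}\Big(\sqrt{\theta\ell/n}+\ell/n\Big).$$

The class $\{k(x,\cdot)\}_x$ has such covering numbers by [21, Lemma 22], because $\psi$ is monotone. Multiplication by the fixed function $w=w_f/\Gamma\in[\Gamma^{-2},1]$ does not increase them. Take $\mathcal F=\{k(x,\cdot)\}_x\cup\{wk(x,\cdot)\}_x$. Then $Pu^2\le Pu\le\theta$ on $\mathcal F$. By Hoeffding's inequality, also $|(P_n-P)w|\le C\sqrt{\ell/n}$ with probability at least $1-\alpha/2$.

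If $n\theta\ge C\ell$, then $\Delta\le\theta$ on these events. Hence $P_n\in\mathcal P_{2\theta}$, and Lemma B.2 applies to $P_n$. It gives
$$\|f_n-f\|_\infty\le\tfrac14\|f_n-f\|_\infty+\|T_{P_n}f-f\|_\infty .$$
Since $f=T_Pf$,
$$T_{P_n}f-f=\frac{(P_n-P)[w\Phi]-f\cdot(P_n-P)w}{P_nw}.$$
Therefore $\mathcal E_n\le C\big(\Delta+\theta\,|(P_n-P)w|\big)\le C\sqrt{\theta\ell/n}$.

Now let $n\theta\ge C'\log(1/\theta)$ with $C'$ large. The tail bound is valid down to $\alpha=e^{-c'n\theta}$ for a constant $c'>0$, and $e^{-c'n\theta}\le C\theta/\sqrt{n\theta}$. Integrating the tail and using $\mathcal E_n\le1$ gives $\mathbb E\mathcal E_n\le C\sqrt{\theta\log(1/\theta)/n}$. For smaller $n$, the empty diagram has error at most $\Gamma^2\theta$, which is of the claimed order.

**Part (i), lower bound.** Let $N=\lceil3/\theta\rceil$. On sheet $j$ of $\mathbb X_N$, let $U_j$ be uniform on the centred ball of volume $\sigma^d$. Put
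$$P_0=\frac1N\sum_{j=1}^NU_j,\qquad P_j=(1-\epsilon)P_0+\epsilon U_j,\qquad \epsilon=\min\Big\{\frac1N,\sqrt{\frac{\log N}{2nN}}\Big\}.$$
Every sheet has mass at most $2/N<\theta$, so all the densities are below $\theta\sigma^{-d}$. Let $g_j$ be the unique minimizer for $P_j$.

By uniqueness, $g_0$ is the same function on every sheet. Also $\max g_0\ge\Gamma^{-2}\max\mu_{P_0}\ge c''/N$, where $c''>0$ depends only on $\gamma,d,\psi$. For $j\ge1$, the function $T_{P_j}g_0$ equals $(1+\epsilon(N-1))g_0$ on sheet $j$ and $(1-\epsilon)g_0$ elsewhere. With $\tau=\epsilon(N-1)\max g_0$, we obtain
$$\|T_{P_j}g_0-g_0\|_\infty=\tau,\qquad \max T_{P_j}g_0=\max g_0+\tau .$$
The contraction in Lemma B.2 gives $\|g_j-g_0\|_\infty\le4\tau/3$, and then $\|g_j-T_{P_j}g_0\|_\infty\le\tau/3$. By Proposition 2.1, $W(g_j,g_0)\ge\tau/3\ge c''\epsilon/6$.

The likelihood ratios $L_j=dP_j/dP_0$ satisfy $P_0(L_iL_j)=1+\epsilon^2(N\mathbb 1\{i=j\}-1)$. Therefore
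$$\chi^2\Big(\frac1N\sum_{j=1}^NP_j^{\otimes n},\ P_0^{\otimes n}\Big)\le\frac{e^{nN\epsilon^2}}N\le1,$$
and the total variation distance is at most $\frac12$. Lemma B.3 gives $\mathfrak R_n(\theta)\ge c''\epsilon/48$, as required.

**Part (ii).** Put $\theta'=\theta/(8\Gamma^2)$, so that $\theta'R>\Gamma$. Choose $N$ with $1/N\le\theta'$ and $R/N\le c_\gamma$. For $p\in[0,\theta']$, let $P_p$ have an atom $x_0$ of mass $p$ and $N$ atoms of mass $(1-p)/N$, all on different sheets. Let $g_p$ be the minimizers supplied by Lemma B.3.

If $\max g_p\le\frac14$, then $\|g_p\|^2\le\frac14$, so $g_p\in\mathcal B$ and $\max g_p\le\Gamma^2\theta'\le\frac18$. Thus $\max g_p$ never lies in $(\frac18,\frac14]$.

At $p=0$, Lemma B.2 gives $g_0\in\mathcal B$, and hence $\max g_0\le\frac18$. At $p=\theta'$, every $g\in\mathcal C$ with $\max g\le\frac18$ satisfies $\|\Phi(x)-g\|^2\ge\frac34$ for all $x$. Since $F'\le\Gamma/2$ on $[\frac34,2]$,
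$$J_{P_{\theta'}}(g)\ge F(\tfrac34)\ge F(2)-\Gamma>(1-\theta')F(2)=J_{P_{\theta'}}(\Phi(x_0)).$$
Hence $\max g_{\theta'}>\frac14$.

It follows that there are arbitrarily close $p,p'$ with $\max g_p\le\frac18$ and $\max g_{p'}>\frac14$. Their diagrams are at distance at least $\frac1{16}$. The total variation distance between the $n$-fold products is at most $n|p-p'|$. Lemma B.3 gives $\mathfrak R_n(\theta)\ge\frac1{64}$.

**Part (iii).** Since $R\le1$, only the range $c\le\theta\le\theta_0$ remains. There the lower bound follows from monotonicity in $\theta$, and the bound on $\|f-\mu_P\|_\infty$ is trivial.

For the upper bound we measure curvature by the non-leading eigenvalues of the covariance, as in [8]. Let $Q\in\mathcal P_\vartheta$ with $\vartheta<\frac12$, and let $\Sigma$ be the covariance operator of $\Phi$ under $Q$. Then $\operatorname{tr}\Sigma=1-\|\mu_Q\|^2\ge1-\vartheta$. For $u\in L_2(Q)$,
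$$\Big\|\int u\,\Phi\,dQ\Big\|^2=\iint u(x)u(y)k(x,y)\,dQ(x)\,dQ(y)\le\int u^2\mu_Q\,dQ\le\vartheta\,Qu^2,$$
so $\|\Sigma\|_{\rm op}\le\vartheta$. The distance $v(x)$ from $\Phi(x)$ to any line in $\mathcal H$ therefore satisfies $Qv^2\ge1-2\vartheta$.

As $\eta\le1$, (B.1) gives $S_v'\ge\varphi(D)v^2/2$. By (B.2),
$$\|\nabla J_Q(h)-\nabla J_Q(g)\|\ge\tfrac12\varphi(D)(1-2\vartheta)\|h-g\|\qquad(g,h\in\mathcal C).$$
This gives uniqueness.

As in Appendix A.1, with probability at least $1-\alpha$ both $\|\mu_{P_n}-\mu_P\|$ and $V_n$ are at most $\varepsilon_n(\alpha/2)$. If $n\ge C\log(2/\alpha)$, then on this event $P_n\in\mathcal P_\vartheta$ with $\vartheta=\theta_0/2+1/4$. Taking $Q=P_n$ and using $M=D\varphi(D)$, we get $\mathcal E_n\le C\varepsilon_n(\alpha/2)$. The bound in expectation follows as in part (i).

Finally, let $\theta>\frac12$ and take the Huber loss with threshold below $D/2$. Then $G$ is nondecreasing and equals $1$ on a nondegenerate interval $I$. Repeat the proof of Theorem 4.3(ii) with $p$ restricted to $|p-\frac12|\le\epsilon$, where $0<\epsilon<\min(\theta-\frac12,\frac14)$. By (3.1), for small $y$ the values $t(\frac12\pm\epsilon,y)$ lie on opposite sides of $I$. So $t(\cdot,y)$ still takes every value in $I$, and Step 3 gives $\inf_n\mathfrak R_n(\theta)>0$. ∎

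## B Supplementary Results

### B.1 Growth of a non-convex risk

Suppose $\varphi(D)>0$. For $v\ge0$, define the odd function $S_v(t)=t\,\varphi(\sqrt{t^2+v^2})$. For $z=\sqrt{t^2+v^2}\in(0,D)$, away from break points,
$$S_v'(t)=\varphi(z)\Big(1-\eta(z)\frac{t^2}{z^2}\Big),\qquad\text{so}\qquad(\log S_v)'(t)\ge\frac{1-\bar\eta(t)}t\quad(t>0). \tag{B.1}$$
Fix $g\in\mathcal H$ and a unit vector $e$. Put $t(x)=\langle\Phi(x)-g,e\rangle$, and let $v(x)$ be the distance from $\Phi(x)$ to the line $g+\mathbb Re$. Then
$$\langle\nabla J_P(g+ue),e\rangle=\int S_{v(x)}(u-t(x))\,dP(x). \tag{B.2}$$

**Proposition B.1.** *Suppose $\lambda\ge0$ and $b\ge0$, and that $\lambda(s,r)\ge\lambda+b(s-r)^2/4$ for all $s,r>0$ with $s+r\le D$. Let $c_0=2e^{-3/2}$. Then $M\le D\varphi(D)/c_0$. Moreover, for every $P$, every $g\in\mathcal C$ with $\nabla J_P(g)=0$, and every $h\in\mathcal C$,*
$$\langle\nabla J_P(h),h-g\rangle\ge\frac{\varphi(D)}6\Big(\lambda\|h-g\|^2+\frac b{12}\|h-g\|^4\Big).$$

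*Proof.* *Step 1: $S_v$ is almost increasing.* For $t\le D/2$ we have $1-\bar\eta(t)=\lambda(t,t)\ge0$. For $t\ge D/2$, the definition of $\bar\eta$ gives $\bar\eta(t)\le(4t^2/D^2)\,\bar\eta(D/2)\le4t^2/D^2$. Also
$$\int_{D/2}^D\Big(\frac{4t}{D^2}-\frac1t\Big)dt=\frac32-\log2 .$$
By (B.1),
$$S_v(t')\ge c_0S_v(t)\qquad\text{whenever }0<t\le t'\text{ and }t'^2+v^2\le D^2. \tag{B.3}$$
Taking $v=0$ and $t'=D$ proves the bound on $M$.

*Step 2: reduction to pairs of points.* Let $\delta=\|h-g\|>0$ and $e=(h-g)/\delta$, and put
$$\Lambda=\lambda\delta+b\delta^3/12,\qquad\kappa=\varphi(D)\Lambda/6 .$$
Since $\lambda(s,D-s)\le1$, letting $s\to0$ gives $\lambda+bD^2/4\le1$. Hence $\Lambda\le\delta$. The segment from $g$ to $h$ lies in $\mathcal C$, so every argument of $\varphi$ below is at most $D$.

By (B.2), we must show that
$$\int S_{v(x)}(\delta-t(x))\,dP(x)\ge\kappa .$$
On $\{t=0\}$ the integrand is at least $\varphi(D)\delta\ge\kappa$. By stationarity,
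$$m:=\int_{t>0}S_v(t)\,dP=\int_{t<0}S_v(-t)\,dP .$$
If $m=0$, then $t=0$ almost surely and we are done.

Otherwise, take $x_1,x_2$ with $t(x_1)=-s<0$ and $t(x_2)=r>0$. Then $s+r\le\|\Phi(x_1)-\Phi(x_2)\|\le D$. Write $S_i=S_{v(x_i)}$, $\pi_1=S_2(r)$ and $\pi_2=S_1(s)$. We claim that
$$\pi_1S_1(s+\delta)+\pi_2S_2(\delta-r)\ge\kappa(\pi_1+\pi_2). \tag{B.4}$$
Integrate (B.4) against $P\otimes P$ over $\{t<0\}\times\{t>0\}$ and divide by $m$. The result is $\int_{t\ne0}S_v(\delta-t)\,dP\ge\kappa P\{t\ne0\}$, which proves the proposition.

*Step 3: proof of (B.4).* Let $A_1=\pi_1S_1(s+\delta)$. By monotonicity of $\varphi$ and by (B.3),
$$A_1\ge\pi_1(s+\delta)\varphi(D),\qquad A_1\ge c_0\pi_1\pi_2\ge c_0\pi_2\,r\,\varphi(D). \tag{B.5}$$
Also
$$\pi:=\max(\pi_1,c_0\pi_2)\ge\frac{c_0}{1+c_0}(\pi_1+\pi_2)\ge0.3\,(\pi_1+\pi_2).$$

If $\delta\ge r$, then $S_2(\delta-r)\ge(\delta-r)\varphi(D)$. By (B.5), the left side of (B.4) is at least $\pi\delta\varphi(D)$, which is enough.

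If $\delta<r$, the left side is $A_1-A_2$, where $A_2=\pi_2S_2(r-\delta)>0$. At $\delta=0$ both $A_1$ and $A_2$ equal $\pi_1\pi_2$. Hence (B.1) gives
$$\log\frac{A_1}{A_2}\ge\int_0^\delta\Big(\frac{1-\bar\eta(s+u)}{s+u}+\frac{1-\bar\eta(r-u)}{r-u}\Big)du=\int_0^\delta\lambda(s+u,r-u)\Big(\frac1{s+u}+\frac1{r-u}\Big)du .$$
By hypothesis, $\lambda(s+u,r-u)\ge\lambda+b(u-\frac{r-s}2)^2$. This lower bound is nonnegative, and its integral over $[0,\delta]$ is at least $\Lambda$. Therefore
$$\log\frac{A_1}{A_2}\ge\xi:=\frac{\Lambda}{\min(s+\delta,r)},\qquad 0\le\xi\le1 .$$
Using $1-e^{-\xi}\ge0.6\,\xi$ and then (B.5),
$$A_1-A_2\ge0.6\,\xi A_1\ge0.6\,\Lambda\varphi(D)\,\pi\ge0.18\,\Lambda\varphi(D)(\pi_1+\pi_2)\ge\kappa(\pi_1+\pi_2).\qquad∎$$

### B.2 Contraction for diffuse distributions

The idea that $T_P$ contracts at small bandwidths is due to [12] and is also used in [2]. The version below is in the supremum norm on both sides and does not assume convexity. Normalize $\varphi(1)=1$, and put $\Gamma=2^\gamma$ and $\mathcal B=\{g\in\mathcal C:\|g\|\le\frac12\}$.

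**Lemma B.2.** *Let $P$ be a distribution on $\mathbb R^d$ or $\mathbb X_N$ with $\|\mu_P\|_\infty\le\theta$. For $g,h\in\mathcal B$,*
$$\Gamma^{-1}\le w_g\le\Gamma,\qquad\|T_Pg\|_\infty\le\Gamma^2\theta,\qquad\|T_Pg-T_Ph\|_\infty\le C_\gamma\theta\,\|g-h\|_\infty .$$
*There is $c_\gamma\in(0,\frac18]$ such that, if $\theta R\le c_\gamma$, then $C_\gamma\theta\le\frac14$ and $J_P$ has a unique minimizer, which lies in $\mathcal B$.*

*Proof.* For $g\in\mathcal B$ we have $\|\Phi(x)-g\|\in[\frac12,\sqrt2]$. On this interval $\Gamma^{-1}\le\varphi\le\Gamma$, because $0\le\eta\le\gamma$. This gives the first two bounds.

The function $u\mapsto\varphi(\sqrt u)$ is $2\gamma\Gamma$-Lipschitz on $[\frac14,2]$. In addition,
$$\big|\,\|\Phi(x)-g\|^2-\|\Phi(x)-h\|^2\big|=|\langle g-h,\ g+h-2\Phi(x)\rangle|\le4\|g-h\|_\infty .$$
So $w_g/Pw_g$ and $w_h/Pw_h$ differ uniformly by at most $C_\gamma\|g-h\|_\infty$. Integrating against $k(x,\cdot)\,dP$ gives the third bound.

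Let $g$ be a minimizer, and put $r=\|g\|\le1$. Then $g\ge0$ and $Pg=\langle\mu_P,g\rangle\le\theta$. Moreover
$$\|\Phi(x)-g\|^2=1+r^2-2g(x)\in[0,1+r^2].$$
The function $F$ is concave with $F(0)=0$, so on this interval it lies above its chord. Also $F'\ge1/(2\Gamma)$ on $[1,2]$. For $\theta\le\frac14$, it follows that
$$R=J_P(0)\ge J_P(g)\ge(1-2\theta)F(1+r^2)\ge(1-2\theta)\Big(R+\frac{r^2}{2\Gamma}\Big).$$
Hence $r^2\le8\Gamma\theta R$. Recall that $\theta\le2\theta R$. For small enough $c_\gamma$, every minimizer therefore lies in $\mathcal B$, and $C_\gamma\theta\le\frac14$. Uniqueness follows from (3.1) and the contraction. ∎

### B.3 From sheets to Euclidean space

The testing step in the next lemma is Le Cam's method [22, Chapter 2].

**Lemma B.3.** *Let $(P_a)_{a\in\mathcal A}$ be compactly supported distributions on $\mathbb X_N$. Assume that $\theta=1$, or that $\|\mu_{P_a}\|_\infty<\theta$ for all $a$. There are minimizers $g_a$ of $J_{P_a}$ such that, for all $n$ and all $a_0,a_1,\dots,a_m\in\mathcal A$,*
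$$\mathfrak R_n(\theta)\ge\frac14\,\min_{1\le j\le m}W(g_{a_0},g_{a_j})\,\Big(1-\mathrm{TV}\Big(P_{a_0}^{\otimes n},\ \frac1m\sum_{j=1}^mP_{a_j}^{\otimes n}\Big)\Big).$$
*If the $P_a$ have densities bounded by $B$, the same bound holds for the minimax risk over densities bounded by $B$.*

*Proof.* For $L\in\mathbb N$, convolve $P_a$ on each sheet with a smooth, radially nonincreasing probability density supported in the ball of radius $1/L$. Then map the result to $\mathbb R^d$ by $\iota_L(x,i)=x+iLe_1$, and call the image $P_a^L$. This operation is a Markov kernel that does not depend on $a$, so it does not increase total variation distances. For each $a$ and all large $L$, we have $P^L_a\in\mathcal P_\theta$, and any bound on the density is preserved.

Let $\Omega_a$ be the closed unit neighbourhood of $\operatorname{supp}P_a$. By (3.1), the chosen minimizer $f_a^L$ for $P_a^L$ is the embedding of the image under $\iota_L$ of a probability measure $Q_a^L$ on $\Omega_a$. By Tychonoff's theorem, along a subnet of $L\to\infty$ we have $Q^L_a\to Q_a$ weakly, simultaneously for all $a$. Put $g_a=\mu_{Q_a}$.

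The kernels $k(\iota_L\cdot,\iota_L\cdot)$ converge uniformly on $\Omega_a\times\Omega_a$ to the kernel of $\mathbb X_N$. The risk of an embedding is
$$J_P(\mu_Q)=\int F\Big(1-2\int k(x,y)\,dQ(y)+\iint k\,dQ\,dQ\Big)\,dP(x).$$
On a compact set, this is jointly continuous in $P$ and $Q$ (weakly) and in $k$ (uniformly). Hence $g_a$ minimizes $J_{P_a}$ among embeddings of probability measures on $\Omega_a$. By (3.1), it is a global minimizer.

Along the subnet,
$$\Big\|f_a^L-\sum_i g_a(\cdot-iLe_1,i)\Big\|_\infty\to0 .$$
Replace each $g_a(\cdot,i)$ by $(g_a(\cdot,i)-\epsilon)_+$. For large $L$ the translates have disjoint compact supports, so the diagram of their sum is the union of their diagrams. Proposition 2.1 and $\epsilon\to0$ now show that $\mathrm{Dgm}(f^L_a)\to\mathrm{Dgm}(g_a)$.

Finally, let $\Delta_L=\min_{j\ge1}W(f^L_{a_0},f^L_{a_j})$. Given an estimator $\widehat{\mathbf D}$, consider the test that rejects $a_0$ when $W_\infty(\widehat{\mathbf D},\mathrm{Dgm}(f_{a_0}^L))\ge\Delta_L/2$. Its error under $a_0$ and its average error under $a_1,\dots,a_m$ sum to at least $1-\mathrm{TV}$. Each error entails a loss of at least $\Delta_L/2$. Thus $2\mathfrak R_n(\theta)\ge\frac12\Delta_L(1-\mathrm{TV})$, and passing to the limit proves the lemma. ∎
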